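\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\oX}{\overline{X}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
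\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the regularity bound for structure sheaves]
{A short proof of the regularity bound for structure sheaves of varieties with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subseteq\pp^N$ be a non-degenerate normal projective variety of degree $d$ and codimension $e$ with finitely many singular points. Moraga, Park and Song proved that $\reg(\cO_X)\le d-e$ when $X$ is $\qq$-Gorenstein. We give a short proof that uses only textbook results and does not need the $\qq$-Gorenstein hypothesis. A depth computation and a remark on adjoint forms take the place of Noma's classification.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $X\subseteq\pp^N$ be a non-degenerate projective variety of dimension $n$, codimension $e$ and degree $d$ over an algebraically closed field of characteristic zero. The sheaf $\cO_X$ is \emph{$m$-regular} if $H^i(X,\cO_X(m-i))=0$ for all $i>0$, and $\reg(\cO_X)$ is the least such $m$. One half of the Eisenbud--Goto conjecture \cite{EG84} is the inequality
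\[
\reg(\cO_X)\le d-e .
\]
The examples of McCullough--Peeva \cite{MP18} show that it can fail if no condition is put on the singularities. It holds for smooth varieties, by work of Noma \cite{Noma14} completed by Kwak--Park \cite{KP20}. Moraga--Park--Song \cite[Theorem 1]{MPS} extended it to normal varieties with isolated $\qq$-Gorenstein singularities. We give a simpler proof of their theorem, in the following more general form.

\begin{introthm}\label{main}
If a non-degenerate projective variety $X\subseteq\pp^N$ of degree $d$ and codimension $e$ is normal and has isolated singularities, then $\reg(\cO_X)\le d-e$.
\end{introthm}

The earlier proofs rest on the double-point divisor
\[
D\sim (d-e-n-1)H-K_X
\]
of the projection from $e-1$ general points of $X$, where $H$ is the hyperplane class. This is Noma's refinement of a construction of Mumford \cite{BM93}; see \cite{CP24} for a recent account. If $D$ is effective and moves enough, a vanishing theorem gives the bound. There are two obstacles:
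\begin{itemize}
\item[(i)] $D$ may fail to move off the points from which $X$ is not projected birationally;
\item[(ii)] $D$ may fail to be effective, because the projection can contract a divisor.
\end{itemize}
In \cite{MPS} both are met with Noma's structure theorems (\cite[Theorem 3]{Noma14} and \cite[Theorems 4, 5 and 7]{Noma18}), and the four resulting classes of varieties are treated separately. The last class needs an intersection computation on non-normal surfaces, Castelnuovo's genus bound and the Zariski--Fujita theorem. Smooth scrolls are referred to \cite{KP20}, where they are handled with a theorem of Ionescu--Toma and further genus estimates.

We use none of these results. Obstacle (i) matters only if the points in question fill a curve, and then the projection from some line lowers the dimension of $X$. In that case a computation of depth over a polynomial ring shows that $H^1(X,\cO_X(k))=0$ for \emph{all} $k$ (Proposition \ref{line}). For (ii), we note that the negative part of $D$ is bounded by the divisor of any section of $K+(n-1)H$ on a resolution (Lemma \ref{poles}). That divisor stays fixed while $D$ moves, so a single nonzero section forces $D$ to be effective. If there is no such section, then either the curve sections are rational, which is an easy case, or $X$ is a scroll, and the same lemma settles scrolls without any genus estimate.

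To our knowledge, Proposition \ref{line} in this generality and this use of adjoint forms are new. Special cases of the former are \cite[Theorem 3.14]{Ilic98}, for Roth varieties, and \cite[\S 3.3]{MPS}, for divisors on conical rational scrolls. The other ideas are borrowed, and we prove what we need of them. Lemma \ref{segre} is a weak form of a theorem of Segre \cite{Segre36,CC01}, Lemma \ref{move} is Noma's \cite{Noma14}, and Lemma \ref{adjunction} belongs to classical adjunction theory (see \cite{BS95}). The reduction to $H^1$ and the use of a multiplier ideal with finite cosupport follow \cite{MPS}. The passage from slopes to vanishing on a scroll is as in \cite{KP20}. We do not revisit the classification of extremal cases in \cite[Theorem 2]{MPS}.

Section \ref{prelim} lists the standard results that we quote, and \S\ref{inner} contains three lemmas on inner projections. In \S\ref{special} we reduce Theorem \ref{main} to a statement about $H^1$ and prove that statement in two special cases. The remaining case is in \S\ref{general}.

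\section{Preliminaries}\label{prelim}

By the Lefschetz principle we may work over $\cc$. Throughout, $X\subseteq\pp^N$ is as in Theorem \ref{main} and $n=\dim X$; recall that $d\ge e+1$. We fix a projective resolution $\rho\colon\tX\to X$ that is an isomorphism over the smooth locus. Pullbacks of the hyperplane class are again denoted by $H$.

\subsection{Linear sections and adjoint forms}

\begin{itemize}
\item[(A)] \emph{General position} \cite[p.~109]{ACGH}. A non-degenerate projective variety $W$ of codimension $r\ge1$ meets a general $\pp^r$ transversally, in points in linearly general position. Hence for $1\le m\le r$, the span of $m$ general points of $W$ is a $\pp^{m-1}$ that meets $W$, as a scheme, exactly in those $m$ reduced points.
\item[(B)] \emph{Connectedness} \cite[Theorem 3.3.3]{Laz04}. If $h\colon W\to\pp^N$ is a morphism from an irreducible projective variety and $M$ is a linear space of codimension less than $\dim h(W)$, then $h^{-1}(M)$ is connected.
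\item[(C)] \emph{Adjoint forms} (see \cite[\S 9.3.E]{Laz04}). If $f\colon W'\to W$ is a resolution of an integral hypersurface $W\subseteq\pp^{n+1}$, then $f_*\omega_{W'}\subseteq\omega_W$ as sheaves of rational $n$-forms.
\end{itemize}

\subsection{Vanishing and positivity}

\begin{itemize}
\item[(D)] \emph{Kawamata--Viehweg vanishing} \cite[Theorem 4.3.1]{Laz04}. If $M$ is a nef and big divisor on a smooth projective variety $W$, then $H^i(W,K_W+M)=0$ for $i>0$. Dually, $H^i(W,-M)=0$ for $i<\dim W$.
\item[(E)] \emph{Nadel vanishing} \cite[Theorem 9.4.17]{Laz04}. Let $\Delta$ be an effective $\qq$-divisor on $X$ with $K_X+\Delta\sim_\qq cH$. Then $H^i(X,\cJ(X,\Delta)\otimes\cO_X(k))=0$ for $i>0$ and $k>c$. The multiplier ideal $\cJ(X,\Delta)\subseteq\cO_X$ is trivial wherever $X$ is smooth and $\Delta$ has simple normal crossing support and coefficients less than $1$.
\item[(F)] \emph{Symmetric powers of nef bundles} \cite[Theorem 6.2.12]{Laz04}. Let $\cE$ be a vector bundle on a smooth projective curve, and let $H$ and $F$ be the tautological class and a fibre of $\pp(\cE)$. If $H-tF$ is nef for some $t\in\qq$, then for $k\ge1$ every quotient line bundle of $\Sym^k\cE$ has degree at least $kt$.
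\end{itemize}

\section{Inner projections and adjoint forms}\label{inner}

\begin{definition}
We say that $X$ \emph{satisfies Condition $(*)$} if, for every line $L\subseteq\pp^N$, the image of $X$ under the projection from $L$ has dimension $n$. A point $x\in X$ is \emph{good} if it is a smooth point and the projection $\pi_x$ from $x$ maps $X$ birationally onto its image.
\end{definition}

In this section we assume that $n\ge2$ and that $X$ satisfies $(*)$. In particular, $e\ge2$ and $X$ is not a cone.

\begin{lemma}\label{segre}
Every irreducible curve $\Gamma\subseteq X$ contains a good point.
\end{lemma}

\begin{proof}
Let $T\subseteq\Gamma\times X\times X$ be the locally closed set of triples $(x,y,z)$ of distinct collinear points. If the projection $T\to\Gamma\times X$ to the first two factors is not dominant, then $\pi_x$ is generically injective for general $x\in\Gamma$. Such a point is good, since $X$ has isolated singularities.

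Suppose that this projection is dominant. Fix a general $x\in\Gamma$, and let $L$ be the tangent line to $\Gamma$ at $x$. Let $J\supseteq X$ be the cone over $X$ with vertex $x$, which has dimension $n+1$. For general $y\in X$, the cone $J$ is smooth along $\langle x,y\rangle\setminus\{x\}$, with constant embedded tangent space $\Pi\simeq\pp^{n+1}$.

Represent points by vectors, and let $x(t)$ be a local parametrization of $\Gamma$ with $x(0)=x$. A local analytic section of $T\to\Gamma\times X$ at $(x,y)$ gives an arc
\[
z(t)=y+\lambda(t)x(t),\qquad \lambda(0)\ne0,
\]
in $X\subseteq J$. Its derivative $\lambda'(0)x+\lambda(0)x'(0)$ lies in $\Pi$, and so does $x$. Hence $L\subseteq\Pi$. The embedded tangent space $T_yX$ is a hyperplane in $\Pi$, so it meets $L$. Thus the projection of $X$ from $L$ has non-injective differential at a general point $y$. By generic smoothness this contradicts $(*)$.
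\end{proof}

\begin{notation}
Let $\by=(y_1,\dots,y_{e-1})$ be a general tuple of points of $X$, and let $\pi\colon X\dashrightarrow\oX\subseteq\pp^{n+1}$ be the projection from their span. Let $\sigma\colon\hX\to\tX$ be the blow-up of the $y_i$, with total exceptional divisor $E$. By (A) with $m=e-1$, the map $\pi$ extends to a morphism $f\colon\hX\to\oX$ with $f^*\cO(1)=\cO(H-E)$. By (A) with $m=e$, it is birational. So $\oX$ is a hypersurface of degree $(H-E)^n=d-e+1$, and
\[
\omega_{\oX}\simeq\cO_{\oX}(c),\qquad\text{where } c=d-e-n-1 .
\]
Let $\eta$ be a nowhere vanishing section of $\omega_{\oX}(-c)$, and let $U$ be the smooth locus of $X$ with the $y_i$ removed. Then $\pi^*\eta$ is a nonzero rational section of $\omega_U(-c)$. As $X\setminus U$ is finite, $-\dv(\pi^*\eta)$ extends uniquely to a Weil divisor
\[
D_{\by}\sim cH-K_X
\]
on $X$, the \emph{double-point divisor}. It need not be effective.
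\end{notation}

\begin{lemma}\label{move}
If $x\in X$ is good, then $x\notin\Supp D_{\by}$ for general $\by$.
\end{lemma}

\begin{proof}
The projection from $x$ gives a birational morphism $\beta\colon\operatorname{Bl}_xX\to X'$ onto a non-degenerate variety $X'\subseteq\pp^{N-1}$ of codimension $e-1$. The points $\beta(y_i)$ are general in $X'$, so $\beta$ is an isomorphism over a neighbourhood of them. By (A) applied to $X'$, the inverse image under $\beta$ of their span is the reduced scheme $\{y_1,\dots,y_{e-1}\}$. In particular it misses the exceptional divisor, so $M=\langle x,y_1,\dots,y_{e-1}\rangle$ contains no tangent line to $X$ at $x$. Therefore $X\cap M$ is the reduced scheme $\{x,y_1,\dots,y_{e-1}\}$.

The fibre of $f$ over $f(x)$ is cut out by the linear forms vanishing on $M$, viewed as sections of $H-E$. Hence it is the single reduced point $x$. Being proper and birational, $f$ is then an isomorphism over a neighbourhood of $f(x)$. So $\pi^*\eta$ has neither a zero nor a pole at $x$.
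\end{proof}

\begin{lemma}\label{poles}
Let $G\in|K_{\tX}+jH|$. Assume either that $j=n-1$, or that $j=n$ and $G$ passes through $y_1,\dots,y_{e-1}$. Then $D_{\by}+\rho_*G$ is effective.
\end{lemma}

\begin{proof}
Let $s$ be a section of $K_{\tX}+jH$ with divisor $G$. Since
\[
K_{\hX}+j(H-E)=\sigma^*(K_{\tX}+jH)-(j-n+1)E,
\]
in both cases $s$ is a regular section of $\omega_{\hX}\otimes f^*\cO(j)$. By (C), $s=\pi^*(Q\eta)$ for some $Q\in H^0(\oX,\cO_{\oX}(j+c))$. On $U$ this gives $D_{\by}+G=\dv(\pi^*Q)\ge0$.
\end{proof}

\section{Vanishing of $H^1$: Special cases}\label{special}

The rest of the paper proves the following statement.

\begin{theorem}\label{H1}
If $n\ge2$, then $H^1(X,\cO_X(k))=0$ for all $k\ge d-e-1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{H1}]
We show by induction on $n$ that $H^i(X,\cO_X(k))=0$ for $i>0$ and $k\ge d-e-i$. For $i=1$ and $n\ge2$ this is Theorem \ref{H1}. In the other cases, by Serre vanishing, it is enough to show that
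\[
H^i(X,\cO_X(k))\longrightarrow H^i(X,\cO_X(k+1))
\]
is injective for all $k\ge d-e-i$, where the map is given by a general hyperplane section $Y$.

If $n=1$, then $Y$ consists of $d$ points spanning $\pp^e$. Its Hilbert function equals $e+1$ in degree one and increases strictly until it reaches $d$. So $H^0(\cO_X(k+1))\to H^0(\cO_Y(k+1))$ is onto for $k+1\ge d-e$, which gives the injectivity. If $n\ge2$, then $Y$ is a smooth non-degenerate variety with the same $d$ and $e$. For $i\ge2$ we have $H^{i-1}(\cO_Y(k+1))=0$ by induction, and the injectivity follows again.
\end{proof}

From now on $n\ge2$.

\subsection{Varieties whose projection from a line has smaller dimension}

This case uses only the normality of $X$.

\begin{proposition}\label{line}
If $X$ does not satisfy $(*)$, then $H^1(X,\cO_X(k))=0$ for all $k\in\zz$.
\end{proposition}

\begin{proof}
Choose coordinates so that $(*)$ fails for the line $x_2=\dots=x_N=0$. Let $A$ be the homogeneous coordinate ring of $X$, and let $S$ be the normalization of the subring of $A$ generated by $x_2,\dots,x_N$. Then $S$ is a normal graded domain with $1\le\dim S\le n$, contained in the normalization $\overline A$ of $A$. Let $R\subseteq\overline A$ be the subring generated by $S$, $x_0$ and $x_1$. Since $X$ is normal, the rings $A\subseteq R\subseteq\overline A$ agree in large degrees. Hence
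\[
\bigoplus_{k\in\zz}H^1(X,\cO_X(k))\simeq H^2_{A_+}(A)\simeq H^2_{R_+}(R),
\]
and it suffices to show that $\depth R\ge3$. Here and below, depth is taken at the homogeneous maximal ideal.

Write $R=P/\mathfrak p$, where $P=S[t_0,t_1]$ is a polynomial ring over $S$. The prime $\mathfrak p$ has height $(\dim S+2)-(n+1)\le1$. If $\mathfrak p=0$, then $\depth R=\depth S+2\ge3$.

Otherwise $\mathfrak p$ has height one and $\dim S=n\ge2$. The pullback $\Cl(S)\to\Cl(P)$ of divisor classes is an isomorphism \cite[Proposition II.6.6]{Har77}. So $\mathfrak p\simeq\mathfrak a\otimes_SP$ as a $P$-module, for some reflexive $S$-module $\mathfrak a$ of rank one. As $S$ is normal, both $S$ and $\mathfrak a$ have depth at least $2$. Adjoining two variables raises depth by two, so both $P$ and $\mathfrak p$ have depth at least $4$. The sequence $0\to\mathfrak p\to P\to R\to0$ now gives $\depth R\ge3$.
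\end{proof}

\subsection{Varieties with empty adjoint system}

\begin{proposition}\label{empty}
If $X$ satisfies $(*)$ and $|K_{\tX}+(n-1)H|=\emptyset$, then $H^1(X,\cO_X(k))=0$ for all $k\ge d-e-1$.
\end{proposition}

Let $\tX=X_n\supseteq X_{n-1}\supseteq\dots\supseteq X_1=C$ be cut out by successive general hyperplanes. These varieties are smooth and irreducible, and $H$ is nef and big on each of them. Let $g$ be the genus of $C$.

\begin{lemma}\label{adjunction}
In the situation of Proposition \ref{empty}, suppose that $g>0$. Then $(X,\cO_X(1))\simeq(\pp(\cE),\cO_{\pp(\cE)}(1))$ for a vector bundle $\cE$ on a smooth projective curve $B$ of genus $g$.
\end{lemma}

\begin{proof}
By (D), the restriction
\[
H^0(X_j,K_{X_j}+(j-1)H)\longrightarrow H^0(X_{j-1},K_{X_{j-1}}+(j-2)H)
\]
is onto for $j\ge3$. Hence $H^0(K_{X_2}+H)=0$. It follows that $H^0(K_{X_2})=0$ and that $H^0(K_C)$ injects into $H^1(K_{X_2})$; that is, $h^2(\cO_{X_2})=0$ and $g\le h^1(\cO_{X_2})$. By (D) again,
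\[
H^1(\cO_{\tX})\simeq H^1(\cO_{X_2})\hookrightarrow H^1(\cO_C)
\quad\text{and}\quad
H^2(\cO_{\tX})\hookrightarrow H^2(\cO_{X_2}).
\]
So $\tX$ has irregularity $g>0$ and no nonzero holomorphic $2$-form, and its Albanese image is therefore a curve. The Stein factorization of the Albanese map is a morphism $p\colon\tX\to B$ with connected fibres onto a smooth curve. Every holomorphic $1$-form on $\tX$ comes from $B$, so $B$ has genus $g$.

Let $F$ be a general fibre of $p$. The map $C\to B$ has degree $H^{n-1}\cdot F>0$, and it is \'etale by the Hurwitz formula. Thus $\tX\times_BC$ is smooth and connected. Applying (B) to its map to $\pp^N$, we see that $C\times_BC$ is connected. The diagonal is open and closed in $C\times_BC$, so $C\to B$ has degree one.

Hence $\rho(F)$ is a linear $\pp^{n-1}$. The resulting rational map from $B$ to the Grassmannian is a morphism, so the image of $(p,\rho)$ is a projective bundle $\pp(\cE)\subseteq B\times\pp^N$. It maps birationally onto $X$. A positive-dimensional fibre of this map would be of the form $B\times\{v\}$, and $X$ would be a cone with vertex $v$, contrary to $(*)$. So the map is finite, and it is an isomorphism because $X$ is normal.
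\end{proof}

\begin{proof}[Proof of Proposition \ref{empty}]
Suppose first that $g=0$. Then $H^1(C,kH)=0$ for $k\ge0$, and $H^1(X_j,-H)=0$ for $j\ge2$ by (D). Induction on $j$ and $k$, using the exact sequences
\[
H^1(X_j,(k-1)H)\longrightarrow H^1(X_j,kH)\longrightarrow H^1(X_{j-1},kH),
\]
gives $H^1(\tX,kH)=0$ for $k\ge0$. This group contains $H^1(X,\cO_X(k))$ by the Leray spectral sequence, since $\rho_*\cO_{\tX}=\cO_X$.

Now let $g>0$. By Lemma \ref{adjunction}, $\tX=X=\pp(\cE)$, with projection $p\colon X\to B$ and fibre $F$. We have $\deg\cE=d$ and $K_X+nH\sim p^*(K_B+\det\cE)$. Put $b=p(y_1)+\dots+p(y_{e-1})$. The linear system $|K_B+\det\cE-b|$ has degree
\[
a=2g-1+d-e\ge2g,
\]
so it is base point free. For each of its members $b'$, Lemma \ref{poles} with $j=n$ shows that $D_{\by}+p^*(b+b')$ is effective. Since $b'$ can be chosen to avoid any given point, the divisor
\[
D_{\by}+p^*b\equiv rH-aF,\qquad\text{where } r=d-e-1,
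\]
is already effective. In particular $r>0$.

By Lemmas \ref{segre} and \ref{move}, a given curve in $X$ is not contained in the support of this divisor for general $\by$. Thus $rH-aF$ is nef. By (F), for $k\ge r$ every quotient line bundle of $\Sym^k\cE$ has degree at least $ka/r\ge 2g$. So there is no nonzero map $\Sym^k\cE\to\omega_B$, and Serre duality gives $H^1(X,\cO_X(k))=H^1(B,\Sym^k\cE)=0$.
\end{proof}

\section{Effectivity of double-point divisors: General case}\label{general}

\begin{proposition}\label{nonempty}
If $X$ satisfies $(*)$ and $|K_{\tX}+(n-1)H|\ne\emptyset$, then $H^i(X,\cO_X(k))=0$ for all $i>0$ and $k\ge d-e-n$.
\end{proposition}

\begin{proof}
Fix $G\in|K_{\tX}+(n-1)H|$. By Lemma \ref{segre} we can choose a good point on each component of $\rho_*G$. By Lemma \ref{move}, for general $\by$ the support of $D_{\by}$ misses these points, so $D_{\by}$ and $\rho_*G$ have no common component. Their sum is effective by Lemma \ref{poles}. Hence $D_{\by}$ is effective.

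It now follows from Lemma \ref{move} that the linear system of Weil divisors $|cH-K_X|$ has no good point in its base locus. By Lemma \ref{segre}, the base locus is finite. Let $D_1,D_2$ be general members, and put $\Delta=\frac12(D_1+D_2)$. Then $2(K_X+\Delta)\sim2cH$, so $K_X+\Delta$ is $\qq$-Cartier whether or not $K_X$ is. By Bertini's theorem, $D_1+D_2$ is a reduced simple normal crossing divisor away from the base locus and the singular points of $X$. So $\cO_X/\cJ(X,\Delta)$ has finite support. Therefore, for $i>0$, the group $H^i(X,\cO_X(k))$ is a quotient of $H^i(X,\cJ(X,\Delta)\otimes\cO_X(k))$. By (E), the latter vanishes for $k\ge c+1=d-e-n$.
\end{proof}

Propositions \ref{line}, \ref{empty} and \ref{nonempty} cover all cases. This proves Theorem \ref{H1}, and with it Theorem \ref{main}.

\end{document}
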